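\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\best}[1]{\max\nolimits^{#1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Cost of Obviously Strategy-Proof Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a housing market with unrestricted preferences, no rule is efficient, individually rational and obviously strategy-proof. We show that approximate efficiency is impossible too, and we determine the order of the loss. Under any individually rational and obviously strategy-proof rule, and for any $k\geq2$, each agent has a shortlist of at most $4k-3$ objects, determined by the other agents' preferences, such that at every profile all but $n/k$ agents receive a shortlisted object. With uniformly random preferences, the expected average rank is therefore linear in $n$, against logarithmic under TTC, and almost all agents can be made strictly better off at once. The largest attainable expected number of agents who receive one of their top $r$ objects is of order $r(1+\log(n/r))$, and a new rule, Relay, attains this order for all $r$ simultaneously. Finally, every such rule violates equity under acclaims for a positive fraction of the agents.
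\end{abstract}

\section{Introduction}

A mechanism is obviously strategy-proof if an agent can see that her prescribed strategy is optimal by comparing its worst case with the best case of each deviation \citep{L2017}. A designer who wants this guarantee needs to know what she must give up for it. We answer this question, up to constant factors, in the housing market of \citet{SS1974}.

In that market each agent owns one indivisible object. When preferences are unrestricted, Top Trading Cycles (TTC) is the only efficient, individually rational and strategy-proof rule \citep{M1994}. It is not obviously strategy-proof once there are three agents \citep{L2017}. Later work has located the boundary of this impossibility. \citet{T2019} and \citet{MR2022} identify ownership structures under which trading-cycle rules are obviously strategy-proof, and \citet{BG2017} characterize the efficient and obviously strategy-proof rules for house matching. \citet{B2019} restores possibility in exchange by assuming single-peaked preferences. \citet{LZ2025} show that, among rich domains, single-peakedness is also necessary once a weak merit-based fairness axiom is imposed, and that their stronger axioms fail even there.

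All of these results ask for efficiency at every profile. The impossibility proofs use three or four agents, so they leave open the option that matters in a large market: keep individual rationality and obvious strategy-proofness, and accept a small loss. Nothing in those proofs excludes a rule that treats all but a few agents about as well as TTC does. The known descriptions of all obviously strategy-proof games, notably the millipede games of \citet{PT2023}, constrain each player's moves but do not say how much trade such a game can support. We are not aware of an earlier bound of this kind for the housing market.

We obtain three sets of results.

First, Theorem~\ref{thm:short} gives a restriction that every individually rational and obviously strategy-proof rule obeys at every profile. For each $k\geq2$, one can assign to each agent a list of at most $4k-3$ objects, \emph{without looking at her preference}, so that all but $n/k$ agents receive an object on their list. For example, five objects per agent account for at least half of the market, however large it is. The theorem assumes no efficiency, fairness or non-bossiness, and it involves no probability distribution.

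Second, we measure the \textbf{cost in welfare} in the standard random market. TTC gives about half of the agents their first choice, and its average rank is about $\ln n$. By Theorem~\ref{thm:welfare}, an individually rational and obviously strategy-proof rule gives only $O(\log n)$ agents their first choice, and its average rank is at least $(n+1)/12$. Moreover, a single Pareto improvement strictly benefits all but $O(\sqrt n\log n)$ agents. Theorem~\ref{thm:relay} shows that our bound on the distribution of ranks has the right order throughout its range. One rule, Relay, attains it everywhere.

Third, we measure the \textbf{cost in equity}. The equity under acclaims axiom of \citet{LZ2025} protects an agent whose object is someone else's favorite. TTC always provides this protection. By Theorem~\ref{thm:equity}, every individually rational and obviously strategy-proof rule denies it to a positive fraction of the agents.

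Our argument starts from the clinch-or-pass description of obvious dominance due to \citet{PT2023}, which is closely related to the gradual revelation principle of \citet{BG2017}. We prove the version that we need. The new step is to show that individual rationality forces the possible trades into nested acyclic networks, and that these networks can be laid out on a line and counted.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:short} states the shortlist theorem. Sections~\ref{sec:welfare} and~\ref{sec:equity} treat welfare and equity. Section~\ref{sec:conclusion} lists what remains open. Proofs are collected in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

The set of agents is $N=\{1,\dots,n\}$, with $n\geq2$. Agent $i$ owns object $o_i$, and $O=\{o_1,\dots,o_n\}$. An \textbf{allocation} is a bijection from $N$ to $O$. A preference $P_i$ is a strict linear order on $O$, with weak version $R_i$. We write $\best{P_i}X$ for its favorite object in $X$. The \textbf{rank} of an object is its position in $P_i$, the first choice having rank $1$.

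Let $\mathcal P$ be the set of all preferences. A domain $\mathcal D\subseteq\mathcal P$ has a \textbf{free pair at the top} \citep{ACS2003} if, for all distinct $x,y\in O$, some preference in $\mathcal D$ ranks $x$ first and $y$ second. The unrestricted domain $\mathcal P$ is an example.

A \textbf{rule} $f$ assigns an allocation to each $P\in\mathcal D^n$. It is \textbf{individually rational} if $f_i(P)\mathrel{R_i}o_i$ for all $i$ and $P$. It is \textbf{strategy-proof} if $f_i(P)\mathrel{R_i}f_i(P_i',P_{-i})$ for all $i$, $P$ and $P_i'$.

\subsection{Obvious Strategy-Proofness}

Consider a finite extensive game form with perfect information whose outcomes are allocations.\footnote{Perfect information is without loss of generality; see \citet{AG2018} and \citet{BG2017}.} A strategy $s_i$ is \textbf{obviously dominant} at $P_i$ if the following holds for every other strategy $s_i'$ and every history that can be reached under both strategies and at which they choose different actions. The worst object that $i$ can receive from that history on under $s_i$ is at least as good as the best object that she can receive under $s_i'$.

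\begin{definition}
A rule $f$ is \textbf{obviously strategy-proof} if there are a game form and, for each $i$ and $P_i\in\mathcal D$, a strategy that is obviously dominant at $P_i$, such that these strategies produce $f(P)$ at every $P\in\mathcal D^n$.
\end{definition}

Every obviously strategy-proof rule is strategy-proof.

\subsection{Menus and the Random Market}

Following \citet{H1979}, define the \textbf{menu} of agent $i$ by
\[
M_i(P_{-i})=\{f_i(P_i,P_{-i}):P_i\in\mathcal D\},
\]
and call its elements her \textbf{options}. Under a strategy-proof rule, $f_i(P)=\best{P_i}M_i(P_{-i})$. If the rule is individually rational and the domain has a free pair at the top, then $o_i\in M_i(P_{-i})$.

In the \textbf{random market}, $\mathcal D=\mathcal P$ and the preferences are independent and uniformly distributed. The performance of TTC in this market is known from \citet{FP1995} and, exactly, from the following result.

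\begin{proposition}[\citealp{K1996}]\label{prop:knuth}
In the random market, the multiset of ranks under TTC has the same distribution as under a serial dictatorship.
\end{proposition}

It follows that TTC gives one of their top $r$ objects to $r(n+1)/(r+1)$ agents in expectation, and that its expected average rank is $(1+o(1))\ln n$. Serial dictatorship is obviously strategy-proof but not individually rational. Hence either requirement alone is compatible with this performance, and the losses below come from imposing both.

\section{Shortlists}\label{sec:short}

Our main result says that most agents receive one of a few objects selected by the others.

\begin{theorem}\label{thm:short}
Let $\mathcal D$ have a free pair at the top, let $f$ be individually rational and obviously strategy-proof on $\mathcal D^n$, and let $k\geq2$ be an integer. There are sets $K_i(P_{-i})\subseteq M_i(P_{-i})$, each with at most $4k-3$ elements, such that
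\[
\big|\{i\in N: f_i(P)\notin K_i(P_{-i})\}\big|\leq \frac nk\qquad\text{for every }P\in\mathcal D^n.
\]
\end{theorem}

We call $K_i(P_{-i})$ the \textbf{shortlist} of agent $i$. The proof is in Appendix~\ref{app:short}, and its idea is as follows.

Suppose that agent $j$ can secure the object of agent $a$. If she does so, $a$ loses her endowment. For all the mechanism knows, $a$ may accept only one other object. So every object that might still be her favorite must be available to her. The same reasoning applies to the owners of those objects, and so on. No object can be given away twice, so the agents reached in this way form an acyclic network in which every path leads back to $j$.

The networks that arise during play are nested. This lets us place the agents on a line so that trading cycles never cross. An agent who receives an object far from the ends of her menu, and far from herself, then cuts a stretch of the line into two long pieces. That can happen at most $n/k$ times. The shortlist consists of the remaining options.

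Since the theorem holds profile by profile, it applies to correlated preferences too. Suppose that, conditional on $P_{-i}$, no object has probability more than $p$ of being among the top $r$ of $P_i$, and that this holds for each $i$. Then the expected share of agents who receive one of their top $r$ objects is at most $1/k+4kp$ for every $k\geq2$. This share vanishes with $p$.

\section{The Cost in Welfare}\label{sec:welfare}

In the random market, Theorem~\ref{thm:short} has the following consequences.\footnote{By averaging, Theorems~\ref{thm:welfare} and~\ref{thm:equity} also hold for any lottery over individually rational and obviously strategy-proof rules that is drawn independently of the preferences. All implied constants are absolute.}

\begin{theorem}\label{thm:welfare}
In the random market, every individually rational and obviously strategy-proof rule has the following properties.
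\begin{itemize}
\item[\rm(i)] For each integer $m\geq1$, the expected number of agents with at least $m$ options is at most $16n/m$.
\item[\rm(ii)] For each $r\in\{1,\dots,n\}$, the expected number of agents who receive one of their top $r$ objects is at most $16r\,(1+\ln(n/r))$.
\item[\rm(iii)] The expected average rank is at least $(n+1)/12$.
\item[\rm(iv)] The largest number of agents who strictly gain in a single Pareto improvement on $f(P)$ has expectation $n-O(\sqrt n\log n)$.
\end{itemize}
\end{theorem}

A rule that allows no trade has expected average rank $(n+1)/2$. By part (iii), no obviously strategy-proof organization of voluntary exchange improves on this by more than a factor of six. Some improvement is possible, as the next example shows.

\begin{example}\label{ex:chain}
Ask agents $1,\dots,n-1$ in turn whether they prefer a proposed object to their own. The proposed object is that of the last agent who said yes, or $o_n$ if nobody has. Agent $n$ then picks from her own object and those of the last $\lceil\sqrt n\rceil$ agents who said yes. If she picks another agent's object, that agent and all earlier agents who said yes receive the objects proposed to them. Everyone else keeps her endowment.

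Saying no yields the endowment, and saying yes yields either the endowment or the proposed object. So the rule is individually rational and obviously strategy-proof. In expectation all but $o(n)$ agents have two options, and the average rank is $(1/3+o(1))n$. \hfill$\Box$
\end{example}

Parts (i) and (ii) are harder to match, because the same objects must appear on large menus of many different sizes. The next rule achieves this. In its description we identify agents with their objects.

For $n\geq392$, let $H$ be the largest integer with $196\cdot2^H\leq n$. Take a complete binary tree of height $H$, with leaves at height $0$. At each node $u$, of height $h$, place a \emph{gatekeeper} $b_u$, a \emph{chooser} $a_u$ and a \emph{pool} $W_u$ of $16(h+1)^2$ agents. All these agents are distinct. There are enough of them, since $\sum_{h\geq0}2^{H-h}(16(h+1)^2+2)=196\cdot2^H$.

\begin{definition}
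\textbf{Relay} is the outcome of the following game when agents answer truthfully and pick their favorites.
\begin{description}
\item[Step 1 (Pools).] For each $u$, every member of $W_u$ says whether she prefers $b_u$ to her own object. Let $W_u^*$ be the set of those who say yes.

\item[Step 2 (Linking).] Visit the nodes from the leaves up. At $u$, let $Y_u$ be the union of $W_u^*$ and the sets $Y_v$ of the linked children $v$ of $u$. The chooser says whether she prefers some object in $Y_u$ to her own. Let $F_u=\{a_u,b_u\}$ if she says yes, and $F_u=\{b_u\}$ otherwise. If $u$ has a parent $p$, the gatekeeper says whether she prefers some object in $W_p^*$ to every object in $F_u$. If she says yes, $u$ is \emph{linked}.

\item[Step 3 (Trading).] Visit the nodes from the root down. At $u$, if $b_u$ has not yet received an object, she picks from $F_u$. If she picks $a_u$, then $a_u$ picks from $Y_u$. The owner of that object lies in some $W_v^*$, and she receives $b_v$. If $v\neq u$, then $b_v$ picks from $W_p^*$, where $p$ is the parent of $v$, and the owner of that object receives $b_p$. This continues up the tree until the object $b_u$ is assigned.
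\end{description}
All other agents keep their endowments. For $n<392$ there is no trade.
\end{definition}

The pools grow with height so that gatekeepers almost always link. A chooser high in the tree can then be offered a constant share of the objects below her. Her choice uses a single path, and the subtrees hanging off that path remain available to lower choosers.

\begin{theorem}\label{thm:relay}
Relay is individually rational and obviously strategy-proof on $\mathcal P^n$. There is a constant $c>0$ such that, in the random market,
\begin{itemize}
\item[\rm(i)] for each integer $1\leq m\leq cn$, the expected number of agents with at least $m$ options is at least $cn/m$;
\item[\rm(ii)] for each $r\in\{1,\dots,n\}$, the expected number of agents who receive one of their top $r$ objects is at least $cr\,(1+\ln(n/r))$.
\end{itemize}
\end{theorem}

An agent with at least $2s$ options misses a shortlist of size $s$ with probability at least $1/2$. So part (i) also shows that the trade-off in Theorem~\ref{thm:short} is optimal up to a constant factor. Table~\ref{tab:compare} summarizes this section.

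\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc}
\hline\hline
 & TTC & Best obviously strategy-proof rule & No trade\\
\hline
First choices & $(n+1)/2$ & $\Theta(\log n)$ & $1$\\
Agents in their top $r$ & $r(n+1)/(r+1)$ & $\Theta\big(r(1+\log(n/r))\big)$ & $r$\\
Average rank & $(1+o(1))\ln n$ & from $(n+1)/12$ to $(1/3+o(1))n$ & $(n+1)/2$\\
\hline\hline
\end{tabular}
\caption{Expected performance of individually rational rules in the random market.}\label{tab:compare}
\end{table}

\section{The Cost in Equity}\label{sec:equity}

Say that agent $i$ is \textbf{slighted} at $P$ if some agent $j$ ranks $o_i$ first and $o_j\mathrel{P_i}f_i(P)$. Agent $j$ would gladly trade with her, yet she ends up with less than that trade would give her.

Under an individually rational rule, each slighted agent witnesses a violation of the equity under acclaims axiom of \citet{LZ2025}. Indeed, $i$ and $j$ prefer each other's objects to their own, so both are active in the sense of that paper, and $j$ acclaims $o_i$. Under TTC nobody is slighted, since $j$ points to $i$ for as long as $i$ remains.

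\begin{theorem}\label{thm:equity}
For all sufficiently large $n$, every individually rational and obviously strategy-proof rule slights at least $n/35$ agents in expectation in the random market.
\end{theorem}

Efficiency is not assumed, so a designer cannot recover approximate equity by sacrificing welfare. The proof, in Appendix~\ref{app:equity}, has two ingredients. Most menus are small, and the rule can rarely arrange for a small menu to contain the object of an admirer.

\section{Conclusion}\label{sec:conclusion}

When preferences are unrestricted and participation is voluntary, obvious strategy-proofness leaves the typical agent a bounded number of options. The resulting losses in welfare and equity do not fade as the market grows. This adds to the case for the preference restrictions studied by \citet{B2019} and \citet{LZ2025}, since on the unrestricted domain there is no approximate substitute for their rules.

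Two questions remain. First, our bounds are sharp in order but not in their constants, and they say little about small markets. In particular, we only place the optimal average rank between about $n/12$ and $n/3$. Second, suppose that $v$ objects are initially vacant. Letting agents pick in turn from their own object and the currently vacant ones gives each of them $v+1$ options. We do not know whether the typical agent can be given more than a constant multiple of this number.

\appendix
\section*{Appendix}

Throughout the Appendix we write $i$ for $o_i$, so that an allocation is a permutation of $N$.

\section{Proof of Theorem~\ref{thm:short}}\label{app:short}

Fix $f$ and $k$. Obvious strategy-proofness enters only through strategy-proofness and the following standard consequence of the pruning argument of \citet{L2017}.

\begin{lemma}\label{lem:safe}
Let $D=\prod_i D_i\subseteq\mathcal D^n$, and suppose that $f$ is not constant on $D$. There are an agent $i$ and a partition of $D_i$ into at least two cells such that
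\[
f_i(P_i,P_{-i})\mathrel{R_i}f_i(P_i',P_{-i}')
\]
whenever $P_i$ and $P_i'$ lie in different cells and $P_{-i},P_{-i}'\in D_{-i}$.
\end{lemma}

\begin{proof}
Follow the implementing game until the first history at which two profiles in $D$ prescribe different actions. Such a history exists because $f$ is not constant, and every profile in $D$ reaches it. Let $i$ be the mover, and partition $D_i$ by her action. The claim follows from obvious dominance at this history.
\end{proof}

The proof has four parts. We define a procedure that computes $f(P)$, arrange the agents in lists as it runs, count the agents who cut the lists, and construct the shortlists.

\subsection{A procedure that computes the rule}

In a \emph{state}, each agent is either \emph{open} or \emph{settled}. She has sets $L_i\subseteq V_i\subseteq N$ and a nonempty set $D_i\subseteq\mathcal D$ containing her true preference. Write $D=\prod_iD_i$. We maintain three conditions.
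\begin{itemize}
\item[(S1)] $L_i\subseteq M_i(P_{-i})\subseteq V_i$ for every $i$ and every $P_{-i}\in D_{-i}$.
\item[(S2)] If $i$ is open, then $D_i=\{P_i\in\mathcal D:\best{P_i}V_i\notin L_i\}$. If $i$ is settled, then $D_i$ is a singleton.
\item[(S3)] Each settled agent receives the same object at all profiles in $D$, and the owner of that object is settled.
\end{itemize}
By (S3), open agents receive only objects of open agents. Initially all agents are open, $L_i=\emptyset$, $V_i=N$ and $D_i=\mathcal D$.

For an open agent $i$, define her guaranteed and possible options by
\[
G_i=\bigcap_{P_{-i}\in D_{-i}}M_i(P_{-i}),\qquad U_i=\bigcup_{P_{-i}\in D_{-i}}M_i(P_{-i}),
\]
so that $L_i\subseteq G_i\subseteq U_i\subseteq V_i$. Let $C_i=G_i\cap\{\best{P_i}U_i:P_i\in D_i\}$. Then
\begin{equation}\label{eq:facts}
\{P_i\in\mathcal D:\best{P_i}U_i\notin G_i\}\subseteq D_i
\qquad\text{and}\qquad G_i\setminus L_i\subseteq C_i.
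\end{equation}
For the first inclusion, such a preference ranks some object of $V_i$ above all of $L_i$. For the second, a preference that ranks $x\in G_i\setminus L_i$ first belongs to $D_i$.

The next lemma is a menu version of the clinch-or-pass property of \citet{PT2023}.

\begin{lemma}\label{lem:progress}
If some agent is open, then $C_j\neq\emptyset$ for some open $j$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:facts}, $D_i=\{P_i\in\mathcal D:\best{P_i}U_i\notin G_i\}$ for every open $i$. Hence:
\begin{itemize}
\item[$(*)$] an open agent with a preference in $D_i$ receives her favorite in $U_i$ against some $P_{-i}\in D_{-i}$, and a worse object against another.
\end{itemize}
In particular, $f$ is not constant on $D$. Take the agent $i$ and the partition from Lemma~\ref{lem:safe}. She is open, since $|D_i|\geq2$. By $(*)$, preferences with the same favorite in $U_i$ lie in the same cell.

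Take $P_i$ and $P_i'$ in different cells, with favorites $x\neq y$ in $U_i$. Let $Q\in\mathcal D$ rank $x$ first and $y$ second. Then $Q\in D_i$, and $Q$ lies in the cell of $P_i$. Since $P_i'$ sometimes receives $y$, Lemma~\ref{lem:safe} implies that $Q$ always receives $x$ or $y$. By $(*)$, $Q$ sometimes receives $y$. By Lemma~\ref{lem:safe} again, $P_i'$ always receives $y$ or a better object. This contradicts $(*)$.
\end{proof}

In each round we \emph{ask} the open agent $j$ of smallest index with $C_j\neq\emptyset$. Draw an arrow from every open agent $a$ to every element of $V_a\setminus L_a$. By (S2), each open agent has an outgoing arrow. Let $B$ consist of $C_j\setminus\{j\}$ and all agents that can be reached from it along arrows without visiting $j$.

\begin{lemma}\label{lem:basin}
\begin{itemize}
\item[\rm(a)] All members of $B$ are open, and the arrows among them form no directed cycle or loop. Hence every walk from $B$, if continued, stays in $B$ until it reaches $j$.
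\item[\rm(b)] Let $P\in D$ and suppose that $a_1=\best{P_j}U_j$ belongs to $G_j$. Put $a_0=j$, and put $a_{s+1}=\best{P_{a_s}}V_{a_s}$ for $s\geq1$ as long as $a_s\neq j$. This sequence returns to $j$, and $f_{a_s}(P)=a_{s+1}$ along it.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a_1\in C_j$ and $P_j\in D_j$ with $\best{P_j}U_j=a_1$, and put $a_0=j$. Consider a walk $a_1\to\dots\to a_t$ in which $a_1,\dots,a_{t-1}$ differ from $j$. Call a profile in $D$ \emph{consistent} with it if $j$ has the preference $P_j$ and $\best{P_{a_s}}V_{a_s}=a_{s+1}$ for $1\leq s<t$. We show by induction on $t$ that $a_0,\dots,a_{t-1}$ are distinct, that consistent profiles exist, and that at each of them $a_s$ receives $a_{s+1}$ for $0\leq s<t$.

For $t=1$, this holds because $a_1\in G_j\subseteq M_j(P_{-j})\subseteq U_j$.

Suppose that it holds for $t$, and that $a_t\neq j$. At a consistent profile, the objects $a_1,\dots,a_t$ go to distinct agents, so they are distinct. Also, $a_t$ is open, because her object goes to an open agent. Now extend the walk by an arrow $a_t\to a_{t+1}$. Choose $Q\in\mathcal D$ that ranks $a_{t+1}$ first and, unless $a_{t+1}=a_t$, ranks $a_t$ second. Then $Q\in D_{a_t}$, so profiles consistent with the longer walk exist.

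Let $P$ be any such profile. The profile $(Q,P_{-a_t})$ is consistent with the shorter walk, so there the object $a_t$ goes to $a_{t-1}\neq a_t$. Individual rationality then forces agent $a_t$ to receive $a_{t+1}$. Thus
\[
a_{t+1}\in M_{a_t}(P_{-a_t})\subseteq V_{a_t}.
\]
Since $a_{t+1}$ is her favorite in $V_{a_t}$ at $P$, she also receives it at $P$. This completes the induction.

We have shown that every walk from $C_j\setminus\{j\}$ that avoids $j$ consists of distinct open agents. This gives (a). By (S2), the sequence in (b) follows arrows from $a_1$ on, and the profile $P$ is consistent with it. This gives (b).
\end{proof}

Let $P$ be the true profile. The round ends in one of two ways.
\begin{itemize}
\item If $\best{P_j}U_j\notin G_j$, then $j$ \emph{passes}. We replace $(L_j,V_j)$ by $(G_j,U_j)$ and redefine $D_j$ by (S2). The new $D_j$ is a subset of the old one by \eqref{eq:facts}, and a proper subset because $C_j\neq\emptyset$.
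\item Otherwise, the agents on the cycle of Lemma~\ref{lem:basin}(b) become settled. For each such agent $a$ we set $D_a=\{P_a\}$ and leave $L_a$ and $V_a$ unchanged.
\end{itemize}
Conditions (S1)--(S3) are preserved, the last by Lemma~\ref{lem:basin}(b). By Lemma~\ref{lem:progress}, the procedure ends with all agents settled and $D=\{P\}$.

\subsection{Arranging the agents in lists}

An \emph{arrangement} is a partition of $N$ into linearly ordered lists, together with a set $I_i$ for each agent $i$. The last member of a list is its \emph{head}. The set $I_i$ is an interval of $i$'s list that ends at $i$, and it is the whole list when $i$ is the head. We start with singleton lists and maintain three more conditions.
\begin{itemize}
\item[(A1)] If $a\in I_i\setminus\{i\}$, then $V_a\subseteq I_i$.
\item[(A2)] If $a$ is not a head, every element of $V_a$ lies in $I_a$ or comes after $a$ in her list.
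\item[(A3)] If $h$ is an open head, then $L_h\subseteq I_h$. If $h$ is a settled head, the object that she receives lies in $I_h$.
\end{itemize}

We \emph{update} the arrangement in each round, after $j$ is selected and before she answers. Let $h$ be the head of $j$'s list, possibly $j$ herself. Let $q_1,\dots,q_p$ be the heads in $B\setminus\{h\}$. By Lemma~\ref{lem:basin}(a), we can number them so that $s>t$ whenever a nontrivial walk within $B$ leads from $q_t$ to $q_s$. Concatenate the lists of $q_1,\dots,q_p,h$ in this order. Let $I_h$ be the new list, and leave all other intervals unchanged.

An update thus preserves the order within each old list. It changes only the interval of a head, by extending it at the front. Only open agents cease to be heads.

\begin{lemma}\label{lem:lists}
Conditions {\rm(A1)--(A3)} hold after each update and after each answer.
\end{lemma}

\begin{proof}
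Let $y\in B$ lie outside the old list of $h$. A walk from $y$ stays in $B$ until it reaches $j$, so it leaves $y$'s list. By (A1), an arrow can leave a list only from its head. Hence the head of $y$'s list is some $q_s$, and it can be reached from $y$ within $B$. In particular, the new list contains $B\cup\{j\}$.

Consider $q_t$. By (A3), $L_{q_t}\subseteq I_{q_t}$. If $q_t\to y$, then $y\in B\cup\{j\}$. So $y$ lies in the old list of $h$, or in the old list of some $q_s$ that can be reached from $y$ within $B$. In the second case $s>t$. In both cases $y$ comes after $q_t$ in the new list. This proves (A2) for $q_t$, and it shows that $V_{q_t}\subseteq I_h$. For every other $a\neq h$ in the new list, $V_a$ lies in her old list. So (A1) holds for the new $I_h$. The remaining instances of (A1)--(A3) are unaffected by the update.

The answer can only shrink the sets $V_a$, so it preserves (A1) and (A2). If $j$ passes, then by \eqref{eq:facts} the set $L_j$ gains only elements of $C_j\subseteq B\cup\{j\}$. If a cycle is settled, it lies in $B\cup\{j\}$. Since $B\cup\{j\}$ lies in the new list, (A3) is preserved as well.
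\end{proof}

\subsection{Counting cuts}

Call an element $x$ of an ordered set $S$ \emph{interior} to $S$ if at least $k$ elements of $S$ come before $x$, and at least $k$ come at or after $x$. At most $2k-1$ elements are not interior. Since $k\geq2$, neither the first nor the last element is interior.

Given an arrangement and $P_{-i}$, define the ordered sets
\[
M_i^-=M_i(P_{-i})\cap I_i,\qquad
M_i^+=\{x\in M_i(P_{-i}): x\text{ is at or after }i\text{ in her list}\}.
\]
If $i$ is not a head and $P_{-i}\in D_{-i}$, these two sets cover her menu, by (S1) and (A2).

Now fix $P$ and consider the final arrangement of its run. Call an agent $i$ \emph{central} if she is not a head and $f_i(P)$ is interior to $M_i^-$ or to $M_i^+$. Call a head \emph{large} if her list has at least $k$ members.

\begin{lemma}\label{lem:count}
The number of central agents plus the number of large heads is at most $n/k$.
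\end{lemma}

\begin{proof}
Write $\pi=f(P)$. By (S1), (A1) and (A3), each cycle of $\pi$ lies within one list, and a cycle can leave an interval $I_i$ only at $i$. An agent with $\pi(i)=i$ is not central.

Let $Z$ be a cycle with at least two members, and let $b$ be its last member in the list. Suppose that $a\in Z$ and that $\pi(a)$ comes before $a$. Then $\pi(a)\in I_a$, either by (A2) or because $a$ is a head. The cycle stays in $I_a$ until it returns to $a$. So $Z\subseteq I_a$, and hence $a=b$. Since $\pi(b)$ does come before $b$, we conclude that
\[
Z\subseteq I_b,\qquad\text{and}\qquad \pi(b),\pi^2(b),\dots,b\ \text{ appear in this order in the list.}
\]
Any other cycle that meets $I_b$ avoids $b$, and so is contained in $I_b\setminus\{b\}$.

We now cut the lists into pieces. In each list, treat the cycles in decreasing order of their last members. Within a cycle with last member $b$, treat the agents in the order $b,\pi(b),\pi^2(b),\dots$. When a central agent $i$ is treated, cut the list immediately before $\pi(i)$.

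Cycles treated before $Z$ do not meet $I_b$. So when $b$ is treated, $I_b$ lies within one piece, and so does $M_b^-$. When another $a\in Z$ is treated, all cuts made for $Z$ so far lie before $a$. By (A1), $M_a^+$ lies between $a$ and $b$, inclusive, so it too lies within one piece.

If $b$ is central, then $\pi(b)$ is interior to $M_b^-$. If $a\neq b$ is central, then $\pi(a)$ is interior to $M_a^+$. Hence every cut divides a piece into two pieces with at least $k$ members each. The number of pieces with at least $k$ members starts at the number of large heads and rises by one with each cut. It cannot exceed $n/k$.
\end{proof}

\subsection{Constructing the shortlists}

Fix $i$ and $P_{-i}$, and compare the runs at $(P_i,P_{-i})$ for different $P_i$. In a round in which $i$ is not settled, her preference is used at most to learn that she passes. So any two runs coincide up to and including the update of the first round in which $i$ becomes settled in one of them.

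Choose a run in which she becomes settled as late as possible, and call the arrangement of that round the \emph{reference arrangement}. It depends only on $i$ and $P_{-i}$. Compute $M_i^-$ and $M_i^+$ in it. Let $K_i(P_{-i})$ consist of the elements of $M_i^-$ that are not interior to $M_i^-$ and the elements of $M_i^+$ that are not interior to $M_i^+$. The object $i$ is counted in both groups, so
\[
|K_i(P_{-i})|\leq2(2k-1)-1=4k-3.
\]

Now take any $P_i$ such that $x=f_i(P)\notin K_i(P_{-i})$. Let $\mathcal A$ be the arrangement of the round in which $i$ becomes settled at $P$. The reference arrangement and the final arrangement at $P$ are both obtained from $\mathcal A$ by zero or more updates. There are two cases.

\medskip\noindent\textsc{Case 1}: $i$ is not a head in $\mathcal A$. Her menu lies within her list in $\mathcal A$, and later updates change neither its order nor $I_i$. So the ordered sets $M_i^-$ and $M_i^+$ are the same in all three arrangements, and they cover her menu. Hence $x$ is interior to one of them, and $i$ is central at $P$.

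\medskip\noindent\textsc{Case 2}: $i$ is a head in $\mathcal A$. By (A3), $x$ lies in her list in $\mathcal A$. That list is a final segment of the interval $I_i$ of the reference arrangement. So $x$ belongs to the reference set $M_i^-$ and is interior to it. At least $k$ elements of that set come at or after $x$, and they all belong to her list in $\mathcal A$. A settled head remains a head, so $i$ is a large head at $P$.

\medskip
By Lemma~\ref{lem:count}, at most $n/k$ agents fall under these two cases at any profile. This proves Theorem~\ref{thm:short}. \qed

\section{Proof of Theorem~\ref{thm:welfare}}\label{app:welfare}

Write $m_i=|M_i(P_{-i})|$. Conditional on $P_{-i}$, the object $f_i(P)$ is uniformly distributed on the menu, and its expected rank is $(n+1)/(m_i+1)$. Given $k\geq2$, put $q_i=|K_i(P_{-i})|/m_i$. Then $q_i\leq\min\{1,(4k-3)/m_i\}$. Theorem~\ref{thm:short} gives the first inequality below, and the bound on $q_i$ gives the second:
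\begin{equation}\label{eq:q}
\sum_i\E[1-q_i]\leq\frac nk,\qquad\qquad \frac1{m_i+1}\geq\frac{q_i}{4k-2}.
\end{equation}

\noindent\textbf{Part (i).} The claim is trivial for $m\leq16$. For $m>16$, let $k\geq2$ be an integer nearest to $(m+3)/8$. Then
\[
k(m+3-4k)\geq\frac{(m+3)^2}{16}-1\geq\frac{m^2}{16}.
\]
If $m_i\geq m$, then $1-q_i\geq(m+3-4k)/m\geq m/(16k)$. The claim follows from \eqref{eq:q}.

\medskip\noindent\textbf{Part (ii).} Let $T=\lceil n/r\rceil$. Conditional on $P_{-i}$, agent $i$ receives one of her top $r$ objects with probability at most $\min\{1,rm_i/n\}\leq(r/n)\min\{m_i,T\}$. By part (i), the expected number of such agents is at most
\[
\frac rn\sum_{m=1}^{T}\sum_i\Pr(m_i\geq m)\leq r\sum_{m=1}^{T}\min\Big\{1,\frac{16}m\Big\}\leq16r\Big(1+\ln\frac nr\Big).
\]

\noindent\textbf{Part (iii).} With $k=2$, \eqref{eq:q} gives $\sum_i\E[1/(m_i+1)]\geq n/12$. Multiply by $(n+1)/n$.

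\medskip\noindent\textbf{Part (iv).} Let $r=\lceil\sqrt n\rceil$ and $s=\lceil3\sqrt n\ln n\rceil$. We may assume that $s\leq n$. Call a profile \emph{regular} if, for every set of $s$ agents and every set of $s$ objects, one of these agents ranks one of these objects among her top $r$. A profile fails to be regular with probability at most
\[
n^{2s}(1-s/n)^{rs}\leq n^{2s}e^{-rs^2/n}\leq n^{-s}.
\]

At a regular profile, let $A$ be the set of agents whose assigned object has rank greater than $r$. For $i,j\in A$, draw an arrow from $i$ to $j$ if $f_j(P)$ is among the top $r$ objects of $i$. Take a maximal family of disjoint directed cycles. Trading along them makes all their members strictly better off and affects nobody else.

The remaining members of $A$ induce an acyclic graph, so they can be ordered with all arrows pointing forward. If there were at least $2s$ of them, the last $s$ would have no arrow to the first $s$, contradicting regularity. Thus at most $|N\setminus A|+2s$ agents fail to gain. By part (ii), $\E|N\setminus A|=O(\sqrt n\log n)$. \qed

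\section{Proof of Theorem~\ref{thm:relay}}\label{app:relay}

For $n<392$ the theorem holds once $c$ is small enough, so let $n\geq392$.

\medskip\noindent\textsc{Claim 1}: Relay is well defined. Of two sibling nodes, at least one has a gatekeeper who is still unassigned when her node is visited in Step 3.

\medskip
A cycle started at $u$ uses only agents at $u$ and below. It climbs a single path of the tree, and it contains the gatekeeper of every node on that path. The nodes of this path below $u$ are linked, so the pools from which their gatekeepers pick are nonempty. If an earlier cycle has used an agent at or below $u$, it started at a proper ancestor of $u$ and contains $b_u$. Hence, if $b_u$ is unassigned when $u$ is visited, so is everyone at or below $u$, and the cycles are disjoint.

A cycle that reaches a child of $p$ from above contains $b_p$, and it uses only one child of $p$. At most one cycle contains $b_p$. This proves the claim.

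\medskip\noindent\textsc{Claim 2}: Relay is individually rational and obviously strategy-proof.

\medskip
Every pick is final, so picking the favorite is obviously optimal. Each question involves two sets $X$ and $X'$ that are known when it is asked:
\begin{itemize}
\item for a member $i$ of $W_u$, $X=\{i\}$ and $X'=\{b_u\}$;
\item for a chooser, $X=\{a_u\}$ and $X'=Y_u$;
\item for a gatekeeper whose node has parent $p$, $X=F_u$ and $X'=W_p^*$.
\end{itemize}
After saying no, the agent gets her pick from $X$. After saying yes, she gets her pick from $X$ or her pick from $X'$, depending on the others.

If she prefers some object in $X'$ to all of $X$, the worst case of yes is at least as good as the best case of no. Otherwise, saying no secures her favorite in $X\cup X'$. So truthful play is obviously dominant. It is individually rational because $X$ contains the endowment, as does the set from which the root's gatekeeper picks.

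\medskip\noindent\textsc{Claim 3}: If $u$ has height $h$, then $|Y_u|\geq2^{h+1}$ with probability at least $1/5$.

\medskip
Let $v$ have height $t$ and parent $p$. The number $\xi=|W_p^*|$ is binomial with parameters $\ell=16(t+2)^2$ and $1/2$. The preference of $b_v$ is independent of $F_v$ and $W_p^*$. So $v$ fails to be linked with probability at most
\[
\E\Big[\frac2{\xi+1}\Big]\leq\frac4{\ell+1}\leq\frac1{4(t+2)^2}.
\]
These bounds sum to less than $1/6$ over $t\geq0$. Hence each of the $16\cdot2^h$ members of leaf pools at or below $u$ belongs to $Y_u$ with probability at least $1/2-1/6=1/3$. The share of them that belongs to $Y_u$ is therefore at least $1/8$ with probability at least $(1/3-1/8)/(7/8)>1/5$. This proves the claim.

\medskip
Call a node $u$ of height $h$ \emph{ready} if $|Y_u|\geq2^{h+1}$, its chooser says yes, and its gatekeeper prefers $a_u$ to her own object. The set $Y_u$ does not depend on the preferences of $a_u$ and $b_u$. So $u$ is ready with probability at least $1/20$. Readiness depends only on the agents at or below $u$, so two siblings are both ready with probability at least $1/400$.

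In that event, by Claim 1, the chooser at one of the two siblings, say $u$, picks from $Y_u$. Her menu contains $Y_u$, because any preference with an element of $Y_u$ on top produces the same play up to her pick.

There are $2^{H-h-1}$ sibling pairs at each height $h<H$. For $2\leq m\leq2^H$, choose $h$ with $2^h<m\leq2^{h+1}$. The expected number of agents with at least $m$ options is then at least $2^H/(800m)$. Since $2^H>n/392$, and since the case $m=1$ is trivial, we obtain
\[
\sum_i\Pr(m_i\geq m)\geq\frac{c_0n}m\quad\text{for all }1\leq m\leq\frac n{392},\qquad\text{where }c_0=\frac1{800\cdot392}.
\]
This proves part (i).

Conditional on $P_{-i}$, agent $i$ receives one of her top $r$ objects with probability at least $1-(1-r/n)^{m_i}\geq\frac12\min\{1,rm_i/n\}$. The expected number of such agents is thus at least
\[
\frac r{2n}\sum_{1\leq m\leq n/(392r)}\frac{c_0n}m\geq\frac{c_0r}2\ln\frac n{392r}.
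\]
By individual rationality it is also at least $r$. These two bounds give part (ii) for a sufficiently small $c$. \qed

\section{Proof of Theorem~\ref{thm:equity}}\label{app:equity}

We first show that the order of the objects that an agent prefers to her assignment cannot affect who receives her endowment.

\begin{lemma}\label{lem:recipient}
Let $x=f_j(P)$, and let $P_j'$ rank the same set of objects above $x$ as $P_j$ does. Then $o_j$ goes to the same agent at $(P_j',P_{-j})$ as at $P$.
\end{lemma}

\begin{proof}
Under both preferences, $x$ is the favorite in $M_j(P_{-j})$. Run the procedure of Appendix~\ref{app:short} at both profiles. Whenever $j$ is asked, $G_j\subseteq M_j(P_{-j})\subseteq U_j$. So her favorite in $U_j$ belongs to $G_j$ if and only if $x\in G_j$ and $U_j$ contains no object ranked above $x$. This condition is the same for the two preferences.

Hence the runs coincide until $j$ becomes settled, and this happens in the same round in both. She receives $x$ in both, and the other preferences are unchanged. So the cycles of Lemma~\ref{lem:basin}(b) are the same.
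\end{proof}

Let $\tau$ be the number of agents $j$ whose endowment goes to the owner of $j$'s first choice. Condition on $P_{-j}$, on $f_j(P)$, and on the set $S$ of objects that $j$ ranks above it. By Lemma~\ref{lem:recipient}, these determine the recipient of $o_j$. If $S\neq\emptyset$, the first choice of $j$ is uniformly distributed on $S$, so she is counted in $\tau$ with probability at most $1/|S|$.

Put $r=\lceil\sqrt n\rceil$. We treat separately the agents whose assignment has rank at most $r$, using Theorem~\ref{thm:welfare}(ii). This gives
\[
\E[\tau]\leq16r(1+\ln n)+n/r=o(n).
\]

Let $J_i$ be the event that some agent other than $i$ ranks $o_i$ first. On this event, let $j(i)$ be the smallest such agent. Both depend only on $P_{-i}$, and $\Pr(J_i)=1-(1-1/n)^{n-1}$. Conditional on $P_{-i}$ and on $J_i$, the object $o_{j(i)}$ is $i$'s favorite in $M_i(P_{-i})\cup\{o_{j(i)}\}$ with probability at least $1/(m_i+1)$. By \eqref{eq:q} with $k=3$, the expected number of agents $i$ for whom $J_i$ holds and $o_{j(i)}\mathrel{R_i}f_i(P)$ is at least
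\[
\frac1{10}\sum_i\E\big[\mathbf 1_{J_i}\,q_i\big]
\geq\frac1{10}\Big(\sum_i\Pr(J_i)-\frac n3\Big)
=\Big(\frac23-\frac1e-o(1)\Big)\frac n{10}.
\]
Each of these agents is either slighted or receives $o_{j(i)}$. At most $\tau$ agents are of the second kind. Since $(2/3-1/e)/10>1/35$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem[Ashlagi and Gonczarowski(2018)]{AG2018}
Ashlagi, I. and Y.~A. Gonczarowski (2018): ``Stable matching mechanisms are not obviously strategy-proof,'' \emph{Journal of Economic Theory}, 177, 405--425.

\bibitem[Aswal et~al.(2003)]{ACS2003}
Aswal, N., S. Chatterji, and A. Sen (2003): ``Dictatorial domains,'' \emph{Economic Theory}, 22, 45--62.

\bibitem[Bade(2019)]{B2019}
Bade, S. (2019): ``Matching with single-peaked preferences,'' \emph{Journal of Economic Theory}, 180, 81--99.

\bibitem[Bade and Gonczarowski(2017)]{BG2017}
Bade, S. and Y.~A. Gonczarowski (2017): ``Gibbard-Satterthwaite success stories and obvious strategyproofness,'' arXiv:1610.04873.

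\bibitem[Frieze and Pittel(1995)]{FP1995}
Frieze, A. and B.~G. Pittel (1995): ``Probabilistic analysis of an algorithm in the theory of markets in indivisible goods,'' \emph{Annals of Applied Probability}, 5, 768--808.

\bibitem[Hammond(1979)]{H1979}
Hammond, P.~J. (1979): ``Straightforward individual incentive compatibility in large economies,'' \emph{Review of Economic Studies}, 46, 263--282.

\bibitem[Knuth(1996)]{K1996}
Knuth, D.~E. (1996): ``An exact analysis of stable allocation,'' \emph{Journal of Algorithms}, 20, 431--442.

\bibitem[Li(2017)]{L2017}
Li, S. (2017): ``Obviously strategy-proof mechanisms,'' \emph{American Economic Review}, 107, 3257--3287.

\bibitem[Liu and Zeng(2025)]{LZ2025}
Liu, P. and H. Zeng (2025): ``Equity in obviously strategy-proof exchange,'' arXiv:2504.05678.

\bibitem[Ma(1994)]{M1994}
Ma, J. (1994): ``Strategy-proofness and the strict core in a market with indivisibilities,'' \emph{International Journal of Game Theory}, 23, 75--83.

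\bibitem[Mandal and Roy(2022)]{MR2022}
Mandal, P. and S. Roy (2022): ``Obviously strategy-proof implementation of assignment rules: A new characterization,'' \emph{International Economic Review}, 63, 261--290.

\bibitem[Pycia and Troyan(2023)]{PT2023}
Pycia, M. and P. Troyan (2023): ``A theory of simplicity in games and mechanism design,'' \emph{Econometrica}, 91, 1495--1526.

\bibitem[Shapley and Scarf(1974)]{SS1974}
Shapley, L. and H. Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

\bibitem[Troyan(2019)]{T2019}
Troyan, P. (2019): ``Obviously strategy-proof implementation of top trading cycles,'' \emph{International Economic Review}, 60, 1249--1261.

\end{thebibliography}

\end{document}
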